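\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Direct Proof of the Pieri Formula]
{A Direct Proof of the Pieri Formula for Macdonald's Spherical Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E05; Secondary 33D52, 17B22, 20F55}
\keywords{Macdonald spherical functions, Pieri formulas, small weights, root systems}


\begin{abstract}
We derive the Pieri formula of van Diejen and Emsiz, for all reduced root systems and all small weights, directly from the formula defining Macdonald's spherical functions. The proof splits a shift by a small weight into two half steps. It uses no Macdonald polynomials, no Hecke algebras and no classification. The same splitting also removes the case-by-case checks from the proof of the $q$-deformed formula.
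\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Macdonald's spherical functions \cite{mac:spherical,mac:orthogonal} extend the Hall-Littlewood polynomials to arbitrary root systems. The Pieri rule of Morris \cite{mor:note} was generalized to this setting by van Diejen and Emsiz \cite{die-ems:pieri}, who found an explicit formula for every dominant weight that is \emph{small}, meaning that it pairs to at most $2$ with each coroot. In the classical types this includes all fundamental weights.

Their proof passes through the Macdonald polynomials. It establishes a $q$-difference equation by cancelling residues, turns this equation into a recurrence with Cherednik's duality theorem, and then lets $q\to0$. The residue identity and three lemmas on small weights are checked case by case. A more compact difference operator appears in the companion paper \cite{die-ems:operator}, again with a case-by-case proof. For minuscule and quasi-minuscule weights there is also an approach through the affine Hecke algebra \cite{die-ems:unitary,die-ems-zur:affine}. We know of no earlier direct proof for general small weights.

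In this note we give such a proof, assuming only textbook facts about root systems. The idea is to interrupt a step from $\lambda$ to $\lambda+\eta$ at its midpoint. Since $\eta/2$ pairs to at most $1$ with each coroot, both half steps can be treated like a step by a minuscule weight. This yields a Pieri formula with two-step paths as terms. The alternating sums of \cite{die-ems:pieri} follow from it by a unitriangular change of basis with constant coefficients, so no residues have to be matched.

Several ingredients have a history. Lemma \ref{poincare:lem} is a parabolic form of Macdonald's identity for the Poincar\'e series \cite{mac:poincare}, and Lemma \ref{straight:lem} is the basic straightening rule for Hall-Littlewood polynomials (cf.\ \cite[Ch.~III.2]{mac:symmetric}); we include their short proofs. Our two-step paths occur among the one-skeleton galleries of Gaussent and Littelmann \cite{gau-lit:one-skeleton}, and difference operators with half steps were used in type $BC$ by Rains \cite{rai:bc}. When multiplied out, the $q$-version of our two-step operator is the operator of \cite{die-ems:operator}. What we add is its factorization, its triangular relation to the operators of \cite{die-ems:pieri}, and the direct evaluation of its action on the spherical functions.

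Section \ref{sec2} states the Pieri formula. Section \ref{sec3} introduces the two operators to be compared, and Section \ref{sec4} contains the proof. Two lemmas on small weights are proved in the appendix. Section \ref{sec5}, on which nothing else depends, treats the Macdonald polynomials.

\section{Pieri formula for Macdonald spherical functions}\label{sec2}
We fix an irreducible reduced crystallographic root system $R$ spanning a Euclidean space $E$, with positive roots $R^+$, reflections $r_\alpha$, Weyl group $W$, root lattice $Q$, weight lattice $P$ and dominant weights $P^+$. We write $\mu\leq\lambda$ when $\lambda-\mu$ is a (possibly empty) sum of positive roots. The group algebra $\mathbb{C}[P]$ has the basis $e^\lambda$, $\lambda\in P$, and $m_\lambda:=\sum_{\nu\in W\lambda}e^\nu$. A root attached as a subscript to a vector denotes the pairing
\[
x_\alpha:=\langle x,\alpha^\vee\rangle\qquad(x\in E,\ \alpha\in R).
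\]

A \emph{subsystem} is a subset $\Phi\subset R$ that is stable under the group $W(\Phi)$ generated by its reflections. An example is $R_x:=\{\alpha\in R\mid x_\alpha=0\}$. Recall that $W(R_x)$ is the stabilizer $W_x$ of $x$, that $W_x$ is generated by simple reflections when $x$ is dominant, and that $r_\beta$ permutes $R^+\setminus\{\beta\}$ when $\beta$ is simple \cite{bou:groupes}. Let $w_x$ be the shortest element of $W$ for which $w_xx$ is dominant.

Given parameters $t_\alpha\in(0,1)$ that are constant on the $W$-orbits in $R$, put
\[
\tau_\Phi^x:=\prod_{\alpha\in\Phi\cap R^+}t_\alpha^{x_\alpha/2},\qquad \tau^x:=\tau_R^x,\qquad X^x:=\tau^xe^x .
\]
(In \cite{die-ems:pieri} the number $\tau_\Phi^x$ is written $e^x(\rho_{t;\Phi^\vee})$.) One has $\tau^\beta=t_\beta$ for $\beta$ simple, so $\tau^\alpha\neq1$ for all roots $\alpha$.

\begin{definition}[Macdonald Spherical Function \cite{mac:spherical,mac:orthogonal}]
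For $\lambda\in P$ let $P_\lambda:=\Sym(X^\lambda)$, where
\begin{equation}\label{sym}
\Sym(f):=\frac{1}{W(t)}\sum_{w\in W}w\Bigl(f\prod_{\alpha\in R^+}\frac{1-t_\alpha e^{-\alpha}}{1-e^{-\alpha}}\Bigr),\qquad
W(t):=\sum_{w\in W}\prod_{\substack{\alpha\in R^+\\ w\alpha\notin R^+}}t_\alpha .
\end{equation}
The Macdonald spherical functions are the $P_\lambda$ with $\lambda\in P^+$.
\end{definition}

\begin{definition}[Small Weights]
A weight $\eta\in P$, dominant or not, is \emph{small} if $|\eta_\alpha|\leq2$ for all $\alpha\in R$.
\end{definition}

The result to be proved is \cite[Theorem 2.3]{die-ems:pieri}. The outer sums in it run over chains of dominant weights of any length $\ell\geq1$, and $\nu_0:=0$.

\begin{theorem}[Pieri Formula]\label{PF:thm}
For all $\lambda\in P^+$ and all small $\omega\in P^+$,
\begin{subequations}
\begin{equation}\label{PF}
E_\omega P_\lambda=\sum_{\mu_1<\cdots<\mu_\ell=\omega}(-1)^{\ell-1}
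\sum_{\substack{\nu_k\in W_{\nu_{k-1}}(w_{\nu_{k-1}}^{-1}\mu_k)\\ k=1,\ldots,\ell}}
P_{\lambda+\nu_1}\prod_{k=1}^{\ell}V_{\nu_k;\nu_{k-1}}(\lambda),
\end{equation}
where
\begin{equation}\label{E}
E_\omega:=\sum_{\mu_1<\cdots<\mu_\ell=\omega}(-1)^{\ell-1}m_{\mu_1}
\prod_{k=1}^{\ell-1}\Bigl(\sum_{\nu\in W_{\mu_k}\mu_{k+1}}\tau_{R_{\mu_k}}^{\nu}\Bigr)
\end{equation}
and
\begin{equation}\label{V}
V_{\nu;\xi}(\lambda):=\tau_{R_\xi}^{-\nu}\,\tau_{R_\xi\cap R_\lambda}^{\nu}
\prod_{\substack{\alpha\in R_\xi,\ \lambda_\alpha\in\{0,-1\}\\ \lambda_\alpha+\nu_\alpha>0}}
t_\alpha^{-\nu_\alpha/2}\,\frac{1-t_\alpha\tau^\alpha}{1-\tau^\alpha}.
\end{equation}
\end{subequations}
\end{theorem}

Only terms with $\lambda+\nu_1\in P^+$ contribute; see Remark \ref{zeros:rem}.

\section{Two difference operators}\label{sec3}
For $\alpha\in R$ and $s\in\mathbb{R}$ let
\begin{equation}\label{c}
v_\alpha(u):=t_\alpha^{-1/2}\,\frac{1-t_\alpha u}{1-u},\qquad
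c_\alpha(s):=\begin{cases}
t_\alpha^{-1/2}&\text{if } s>0,\\
v_\alpha(\tau^\alpha)&\text{if } s=0,\\
t_\alpha^{1/2}&\text{if } s<0.
\end{cases}
\end{equation}
Note that $c_{-\beta}(0)=0$ for $\beta$ simple. For a subsystem $\Phi$ and $x,z\in E$ we set
\[
C_\Phi(x,z):=\prod_{\alpha\in\Phi,\ z_\alpha>0}c_\alpha(x_\alpha).
\]

\begin{lemma}[cf.\ \cite{mac:poincare}]\label{poincare:lem}
Let $\Phi$ be a subsystem and $y\in E$. Suppose that $f_z\in\mathbb{C}[P]$, $z\in W(\Phi)y$, satisfy $wf_z=f_{wz}$ for $w\in W(\Phi)$. Then
\[
\sum_{z\in W(\Phi)y}f_z\prod_{\alpha\in\Phi,\ z_\alpha>0}v_\alpha(e^\alpha)\ \in\ \mathbb{C}[P]^{W(\Phi)} .
\]
If all $f_z=1$, the sum is a real constant $N(\Phi,y)$, and $N(w\Phi,wy)=N(\Phi,y)$ for all $w\in W$.
\end{lemma}

\begin{proof}
The sum is $W(\Phi)$-invariant. Its product with the Weyl denominator of $\Phi$ is an anti-invariant Laurent polynomial, and is therefore divisible by that denominator. If all $f_z=1$, the sum expands as a power series in the $e^{\alpha}$, $\alpha\in R^+$, and also as a power series in their inverses. A Laurent polynomial with this property is constant. The last claim follows by acting with $w$.
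\end{proof}

Substitute $\epsilon^{\langle x,\alpha\rangle}\tau^\alpha$ for $e^\alpha$ and let $\epsilon\downarrow0$. Then $v_\alpha(e^\alpha)$ tends to $c_\alpha(x_\alpha)$, and so
\begin{equation}\label{poincare}
\sum_{z\in W(\Phi)y}C_\Phi(x,z)=N(\Phi,y)\qquad\text{for every } x\in E.
\end{equation}

For $\nu$ small, the coefficient \eqref{V} is the value at $x=\lambda$ of
\begin{equation}\label{Vx}
V_{\nu;\xi}(x):=\prod_{\alpha\in R_\xi}\ \prod_{0\leq j<\nu_\alpha}c_\alpha(x_\alpha+j).
\end{equation}
To see this, write the prefactor in Eq.~\eqref{V} as the product of $t_\alpha^{-\sgn(\lambda_\alpha)\nu_\alpha/2}$ over the $\alpha\in R_\xi$ with $\nu_\alpha>0$, and compare root by root. The contributions of $\alpha$ clearly agree if no argument $\lambda_\alpha+j$ vanishes. Otherwise $\lambda_\alpha=0$ or $(\lambda_\alpha,\nu_\alpha)=(-1,2)$, and both contributions equal $(1-t_\alpha\tau^\alpha)/(1-\tau^\alpha)$ times $t_\alpha^{-\nu_\alpha/2}$ or $1$, respectively.

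For $\nu,\eta\in P$ we write $\nu\preceq\eta$ if there is a $w\in W$ such that $w\nu$ and $w\eta$ are both dominant and $w\nu\leq w\eta$. We write $\nu\prec\eta$ if moreover $\nu\neq\eta$. For dominant weights $\mu\leq\mu'$ and $\xi\in W\mu$, the definition gives
\begin{equation}\label{orbit}
\{\nu\in W\mu'\mid\xi\preceq\nu\}=W_\xi(w_\xi^{-1}\mu').
\end{equation}
The double sum in Eq.~\eqref{PF} thus runs over all chains $\nu_1\prec\cdots\prec\nu_\ell$ with $\nu_\ell\in W\omega$. The members of such a chain are small by Lemma \ref{interval:lem}(i). Finally, let
\[
R^\eta:=\{\alpha\in R\mid\eta_\alpha\text{ is even}\}\qquad(\eta\in P).
\]
This set depends only on the coset $\eta+2Q$. The reflections $r_\alpha$, $\alpha\in R^\eta$, preserve that coset, so $R^\eta$ is a subsystem.

\begin{definition}[Chain Operator and Two-Step Operator]
For $\omega\in P^+$ small and $x\in E$, we define the following linear combinations of symbols $T_\nu$, $\nu\in P$:
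\begin{subequations}
\begin{gather}
D_\omega(x):=\sum_{\eta\in W\omega}F_\eta(x),\qquad
F_\eta(x):=\sum_{\nu_1\prec\cdots\prec\nu_\ell=\eta}(-1)^{\ell-1}\prod_{k=1}^{\ell}V_{\nu_k;\nu_{k-1}}(x)\;T_{\nu_1},\label{D}\\
L_\omega(x):=\sum_{\eta\in W\omega}C_R(x,\eta)\sum_{\zeta\in W(R^\eta)\eta}C_{R^\eta}(x+\tfrac12\eta,\zeta)\;T_{(\eta+\zeta)/2}.\label{L}
\end{gather}
\end{subequations}
\end{definition}

We let $(\sum a_\nu T_\nu)P_\lambda$ stand for $\sum a_\nu P_{\lambda+\nu}$. Theorem \ref{PF:thm} then reads
\begin{equation}\label{PFop}
E_\omega P_\lambda=D_\omega(\lambda)P_\lambda .
\end{equation}

\begin{remark}\label{zeros:rem}
If $\lambda\in P^+$ and $\lambda+\nu\notin P^+$, then $0\leq\lambda_\beta<-\nu_\beta$ for some simple root $\beta$. The factor of $V_{\nu;0}(\lambda)$ with $\alpha=-\beta$ and $j=\lambda_\beta$ is then $c_{-\beta}(0)=0$.
\end{remark}

\section{Proof of the Pieri formula}\label{sec4}
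Let $\lambda,\omega\in P^+$ with $\omega$ small. Fix a point $\delta\in E$ with $\delta_\alpha\geq2$ for all $\alpha\in R^+$, so that
\begin{equation}\label{deep}
c_\alpha(\delta_\alpha+s)=t_\alpha^{\mp1/2}\qquad\text{for }\pm\alpha\in R^+\text{ and }|s|\leq1 .
\end{equation}
We will move the argument of $D_\omega$ from $\lambda$ to $\delta$, where Eq.~\eqref{PFop} is easy.

\begin{proposition}\label{triangular:prp}
There are real constants $K_{\omega\mu}$, independent of $x$ and with $K_{\omega\omega}=1$, such that
\[
L_\omega(x)=\sum_{\mu\in P^+,\ \mu\leq\omega}K_{\omega\mu}D_\mu(x).
\]
\end{proposition}

\begin{proposition}\label{move:prp}
One has $L_\omega(\lambda)P_\lambda=L_\omega(\delta)P_\lambda$.
\end{proposition}

\begin{proposition}\label{deep:prp}
One has $D_\omega(\delta)P_\lambda=E_\omega P_\lambda$.
\end{proposition}

By induction on $\omega$ in the dominance order, the first two propositions give $D_\omega(\lambda)P_\lambda=D_\omega(\delta)P_\lambda$. The third then gives Eq.~\eqref{PFop}, and Theorem \ref{PF:thm} follows.

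\subsection{Proof of Proposition \ref{triangular:prp}}
We suppress the argument $x$ in $V$, $F$ and $L$. Removing the last member of the chains in Eq.~\eqref{D} shows that $F_\nu=V_{\nu;0}T_\nu-\sum_{\xi\prec\nu}V_{\nu;\xi}F_\xi$. Since $V_{\nu;\nu}=1$, this means
\begin{equation}\label{recursion}
V_{\nu;0}T_\nu=\sum_{\xi\preceq\nu}V_{\nu;\xi}F_\xi .
\end{equation}

By Lemma \ref{interval:lem}(i), the terms of $L_\omega$ correspond to the pairs $\nu\preceq\eta$ with $\eta\in W\omega$, through $\zeta=2\nu-\eta$. Fix such a pair. A root $\alpha$ contributes to the coefficient of this term a factor $c_\alpha(x_\alpha)$ if $\eta_\alpha>0$, and a factor $c_\alpha(x_\alpha+\frac12\eta_\alpha)$ if $\zeta_\alpha=2$. Let $b(\alpha)$ be its total contribution, and put $U_{\nu,\eta}:=\prod_{\alpha\in R_\nu}b(\alpha)$.

If $\nu_\alpha<0$, then $\eta_\alpha,\zeta_\alpha\leq0$. If $\nu_\alpha>0$, then $(\eta_\alpha,\zeta_\alpha)$ is one of $(2,0)$, $(1,1)$, $(0,2)$, $(2,2)$. In all these cases
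\[
b(\alpha)=\prod_{0\leq j<\nu_\alpha}c_\alpha(x_\alpha+j).
\]
If $\nu_\alpha=0$ and $b(\alpha)\neq1$, then $\eta_\alpha\neq0$, so $\alpha\in R_\xi$ for every $\xi\preceq\nu$ by Lemma \ref{interval:lem}(iii). Taking the product of the $b(\alpha)$ over $R_\xi$, we obtain
\begin{equation}\label{factor}
C_{R_\xi}(x,\eta)\,C_{R_\xi\cap R^\eta}(x+\tfrac12\eta,\zeta)=U_{\nu,\eta}V_{\nu;\xi}
\qquad\text{if }\xi=0\text{ or }\xi\preceq\nu .
\end{equation}
Now use Eq.~\eqref{factor} with $\xi=0$, then Eq.~\eqref{recursion}, and then Eq.~\eqref{factor} together with Lemma \ref{interval:lem}(ii):
\begin{align*}
L_\omega&=\sum_{\eta\in W\omega}\sum_{\nu\preceq\eta}U_{\nu,\eta}V_{\nu;0}T_\nu
=\sum_{\eta\in W\omega}\ \sum_{\xi\preceq\nu\preceq\eta}U_{\nu,\eta}V_{\nu;\xi}F_\xi\\
&=\sum_{\xi}F_\xi\sum_{\substack{\eta\in W\omega\\ \xi\preceq\eta}}C_{R_\xi}(x,\eta)
\sum_{\zeta\in W(R_\xi\cap R^\eta)\eta}C_{R_\xi\cap R^\eta}(x+\tfrac12\eta,\zeta).
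\end{align*}
Here $\xi$ runs over the orbits $W\mu$ of the dominant weights $\mu\leq\omega$, and the pair $(\xi,\eta)$ is $W$-conjugate to $(\mu,\omega)$. By Eq.~\eqref{orbit}, the weight $\eta$ runs over a single orbit of $W(R_\xi)$. We may therefore apply Eq.~\eqref{poincare} first to the sum over $\zeta$ and then to the sum over $\eta$. The coefficient of $F_\xi$ becomes
\[
K_{\omega\mu}:=N(R_\mu,\omega)\,N(R_\mu\cap R^\omega,\omega).
\]
For $\mu=\omega$ both factors consist of a single empty product, so $K_{\omega\omega}=1$.\qed

\subsection{Proof of Proposition \ref{move:prp}}
We need two simple lemmas. In the first, Eq.~\eqref{sym} is read in the field of fractions of $\mathbb{C}[\frac12P]$.

\begin{lemma}\label{straight:lem}
Let $\beta$ be simple, let $h\in\mathbb{C}[\frac12P]$ be $r_\beta$-invariant, and let $x\in\frac12P$ with $x_\beta\in\{0,\pm1\}$. Then $\Sym(hX^{r_\beta x})=\Sym(hX^x)$. In particular, $P_{r_\beta\kappa}=P_\kappa$ for $\kappa\in P$ with $|\kappa_\beta|\leq1$.
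\end{lemma}

\begin{proof}
We may assume that $x_\beta=1$. Then
\[
(X^{r_\beta x}-X^x)\,\frac{1-t_\beta e^{-\beta}}{1-e^{-\beta}}
=\tau^{x-\beta}e^{x-\beta/2}\,\frac{(1-t_\beta e^{\beta})(1-t_\beta e^{-\beta})}{e^{\beta/2}-e^{-\beta/2}}
\]
changes sign under $r_\beta$, while $h$ and the product over $R^+\setminus\{\beta\}$ in Eq.~\eqref{sym} are invariant. The sum over $W$ therefore vanishes.
\end{proof}

\begin{lemma}\label{fold:lem}
Let $x\in E$ be dominant and let $\Phi\supset R_x$ be a subsystem. If a vector-valued function $\psi$ on an orbit $\mathcal{O}$ of $W(\Phi)$ is invariant under the simple reflections that fix $x$, then
\[
\sum_{z\in\mathcal{O}}C_\Phi(\delta,z)\psi(z)=\sum_{z\in\mathcal{O}}C_\Phi(x,z)\psi(z).
\]
\end{lemma}

\begin{proof}
Split $\mathcal{O}$ into $W_x$-orbits; $\psi$ is constant on each of them. For $\alpha\notin R_x$ we have $c_\alpha(\delta_\alpha)=c_\alpha(x_\alpha)=t_\alpha^{-\sgn(x_\alpha)/2}$. These roots thus contribute the same factor on both sides, and this factor is constant on each $W_x$-orbit. What remains is $C_{R_x}(\delta,z)$ on the left and $C_{R_x}(x,z)$ on the right. By Eq.~\eqref{poincare}, the two have the same sum over each $W_x$-orbit.
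\end{proof}

We apply Lemma \ref{fold:lem} once for each half step. By Eq.~\eqref{deep},
\[
L_\omega(\delta)P_\lambda=\sum_{\eta\in W\omega}C_R(\delta,\eta)\psi(\eta),\qquad
\psi(\eta):=\sum_{\zeta\in W(R^\eta)\eta}C_{R^\eta}(\delta,\zeta)P_{\lambda+(\eta+\zeta)/2}.
\]

\emph{First half step.} We claim that $\psi(r_\beta\eta)=\psi(\eta)$ for every simple $\beta$ with $\lambda_\beta=0$.

Suppose that $\eta_\beta$ is odd. Then $\beta\notin R^\eta$, so $r_\beta$ maps $R^\eta$ onto $R^{r_\beta\eta}$ and preserves the sign of each of its roots. Hence $\zeta\mapsto r_\beta\zeta$ matches the terms of $\psi(\eta)$ and $\psi(r_\beta\eta)$ with equal coefficients. Since $\eta_\beta,\zeta_\beta\in\{\pm1\}$, the matched functions $P_\kappa$ and $P_{r_\beta\kappa}$, where $\kappa=\lambda+\frac12(\eta+\zeta)$, are equal by Lemma \ref{straight:lem}.

Suppose that $\eta_\beta$ is even. Then $r_\beta\in W(R^\eta)$, so replacing $\eta$ by $r_\beta\eta$ changes neither $R^\eta$ nor the orbit $W(R^\eta)\eta$. Thus $\psi(\eta)=\Sym(hX^{x})$ and $\psi(r_\beta\eta)=\Sym(hX^{r_\beta x})$, with $x=\lambda+\frac12\eta$ and
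\[
h:=\sum_{\zeta\in W(R^\eta)\eta}C_{R^\eta}(\delta,\zeta)X^{\zeta/2}
=\sum_{\zeta\in W(R^\eta)\eta}e^{\zeta/2}\prod_{\alpha\in R^+\setminus R^\eta}t_\alpha^{\zeta_\alpha/4}.
\]
For the last equality note that $\zeta_\alpha\in\{0,\pm2\}$ for $\alpha\in R^\eta$, whence $C_{R^\eta}(\delta,\zeta)=\tau_{R^\eta}^{-\zeta/2}$. The reflection $r_\beta$ permutes both $R^+\setminus R^\eta$ and the orbit, so it fixes $h$. As $x_\beta\in\{0,\pm1\}$, Lemma \ref{straight:lem} proves the claim in this case too.

Lemma \ref{fold:lem} now gives
\begin{equation}\label{half}
L_\omega(\delta)P_\lambda=\sum_{\eta\in W\omega}C_R(\lambda,\eta)\psi(\eta).
\end{equation}

\emph{Second half step.} Fix $\eta\in W\omega$ and let $x=\lambda+\frac12\eta$. If $x_\beta<0$ for some simple $\beta$, then $\lambda_\beta=0$ and $\eta_\beta<0$, because $\eta$ is small. In that case $C_R(\lambda,\eta)$ contains the factor $c_{-\beta}(0)=0$. So we need only consider those $\eta$ for which $x$ is dominant.

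We have $R_x\subset R^\eta$, since $x_\alpha=0$ means $\eta_\alpha=-2\lambda_\alpha$. For a simple root $\beta\in R_x$ and $\zeta\in W(R^\eta)\eta$ we have $|(x+\frac12\zeta)_\beta|\leq1$. By Lemma \ref{straight:lem}, the function $\zeta\mapsto P_{x+\zeta/2}$ is therefore $r_\beta$-invariant, and Lemma \ref{fold:lem} gives
\[
\psi(\eta)=\sum_{\zeta\in W(R^\eta)\eta}C_{R^\eta}(\lambda+\tfrac12\eta,\zeta)P_{\lambda+(\eta+\zeta)/2}.
\]
With this substitution the right-hand side of Eq.~\eqref{half} becomes $L_\omega(\lambda)P_\lambda$.\qed

\subsection{Proof of Proposition \ref{deep:prp}}
By Eq.~\eqref{deep}, $V_{\nu;\xi}(\delta)=\tau_{R_\xi}^{-\nu}$ for $\nu$ small. Let $\mu<\mu'$ be dominant and $\xi\in W\mu$. Since $W_\mu$ acts transitively on the positive systems of $R_\mu$, for either sign some $w\in W$ maps $\xi$ to $\mu$ and $\pm(R_\xi\cap R^+)$ to $R_\mu\cap R^+$. Hence
\begin{equation}\label{link}
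\sum_{\nu\in W\mu',\ \xi\prec\nu}\tau_{R_\xi}^{\pm\nu}=\sum_{\nu\in W_\mu\mu'}\tau_{R_\mu}^{\nu}.
\end{equation}
Fix $\mu_1<\cdots<\mu_\ell=\omega$ and consider the terms of $D_\omega(\delta)P_\lambda$ with $\nu_k\in W\mu_k$ for all $k$. Summing successively over $\nu_\ell,\ldots,\nu_2$ with Eq.~\eqref{link} produces the product over $k$ in Eq.~\eqref{E}. The remaining sum is
\[
\sum_{\nu\in W\mu_1}\tau^{-\nu}P_{\lambda+\nu}=\Sym(m_{\mu_1}X^\lambda)=m_{\mu_1}P_\lambda .
\]
This proves the proposition and completes the proof of Theorem \ref{PF:thm}.\qed

\section{Pieri formula for Macdonald polynomials}\label{sec5}
Proposition \ref{triangular:prp} also leads to a uniform proof of the $q$-deformed results in \cite{die-ems:pieri}. Let $0<q<1$. Take either $S=R$ and $u_\alpha=1$, or $S=R^\vee$ and $u_\alpha=\langle\alpha,\alpha\rangle/2$. Put $q_\alpha:=q^{u_\alpha}$, $t_{\alpha^\vee}:=t_\alpha$ and $\rho_{t;S}:=\frac12\sum_{\alpha\in S^+}\log_q(t_\alpha)\alpha$. Exponentials are viewed as functions through $e^\kappa(x):=q^{\langle\kappa,x\rangle}$.

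The Macdonald polynomial $P_\lambda^{R,S}$, $\lambda\in P^+$, is the linear combination of the $m_\mu$, $\mu\leq\lambda$, that takes the value $1$ at $\rho_{t;R^\vee}$ and is orthogonal to the $m_\mu$, $\mu<\lambda$, on the compact torus \cite{mac:orthogonal,mac:affine}. Here $\mu$ is dominant and the weight function is $\prod_{\alpha\in R}(e^\alpha;q_\alpha)_\infty/(t_\alpha e^\alpha;q_\alpha)_\infty$, with $(a;q)_\infty=\prod_{j\geq0}(1-aq^j)$.

The vectors $\hat\alpha:=u_\alpha\alpha^\vee$ form the root system $S^\vee$. Let $\Lambda$ be its weight lattice and $\hat P_\kappa:=P_\kappa^{S^\vee,R^\vee}$ for $\kappa\in\Lambda^+$. We quote the duality theorem \cite{che:evaluation}, \cite[Sec.~5.3]{mac:affine}:
\begin{equation}\label{duality}
P_\lambda^{R,S}(\kappa+\rho_{t;R^\vee})=\hat P_\kappa(\lambda+\rho_{t;S})\qquad(\lambda\in P^+,\ \kappa\in\Lambda^+).
\end{equation}

\emph{In this section, $C_\Phi$, $V_{\nu;\xi}$ \eqref{Vx}, $D_\omega$ and $L_\omega$ are formed with $c_\alpha(s):=v_\alpha(q_\alpha^s)$.} The operators act on functions of $x$ through $(T_\nu f)(x)=f(x+\nu)$. The following statement combines Theorems 4.2 and 3.2 of \cite{die-ems:pieri}, the former being written for the pair $(S^\vee,R^\vee)$.

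\begin{theorem}[Difference Equation and Pieri Formula]\label{PFq:thm}
Let $\omega\in P^+$ be small. Then
\begin{subequations}
\begin{align}
D_\omega\hat P_\kappa&=E_\omega(\kappa+\rho_{t;R^\vee})\hat P_\kappa&&(\kappa\in\Lambda^+),\label{Deq}\\
E_\omega P_\lambda^{R,S}&=D_\omega(\lambda+\rho_{t;S})P_\lambda^{R,S}&&(\lambda\in P^+).\label{PFq}
\end{align}
\end{subequations}
In Eq.~\eqref{PFq} the symbol $T_\nu$ shifts the index $\lambda$, terms with a nondominant index have coefficient zero, and the parameters are such that no denominator vanishes.
\end{theorem}

\begin{proof}
We have $c_\alpha(x_\alpha)=v_\alpha(e^{\hat\alpha}(x))$, so Eq.~\eqref{poincare} still holds, by Lemma \ref{poincare:lem} for $S^\vee$. The proof of Proposition \ref{triangular:prp} used no other property of $c_\alpha$. Hence $D_\omega$ is a linear combination of the $L_\mu$, $\mu\leq\omega$, with real constant coefficients. Following Macdonald's method \cite{mac:orthogonal}, as in \cite{die-ems:pieri}, we show that $D_\omega$ preserves $\mathbb{C}[\Lambda]^W$, is symmetric, and is triangular. The first two properties need only be checked for $L_\omega$.

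\emph{Polynomiality.} For $f\in\mathbb{C}[\Lambda]^W$,
\[
(L_\omega f)(x)=\sum_{\eta\in W\omega}C_R(x,\eta)f_\eta(x+\tfrac12\eta),\qquad
f_\eta(y):=\sum_{\zeta\in W(R^\eta)\eta}C_{R^\eta}(y,\zeta)f(y+\tfrac12\zeta).
\]
Lemma \ref{poincare:lem} shows first that $f_\eta\in\mathbb{C}[\Lambda]$ and then, since $wf_\eta=f_{w\eta}$, that $L_\omega f\in\mathbb{C}[\Lambda]^W$.

\emph{Symmetry.} The function $d_\alpha(s):=(q_\alpha^s;q_\alpha)_\infty/(t_\alpha q_\alpha^s;q_\alpha)_\infty$ is holomorphic for $\operatorname{Re}s\geq0$ and satisfies $d_\alpha(s)c_\alpha(s)=t_\alpha^{-1/2}d_\alpha(s+1)$. The inner product defining the $\hat P_\kappa$ is $(f,g)=\int f\bar g\Delta$, where $\Delta(x)=\prod_{\alpha\in R}d_\alpha(x_\alpha)$ and the integral is over $iE$ modulo the periods of $\mathbb{C}[\Lambda]$. As $\eta\in W\omega$ is small,
\[
\Delta(x)C_R(x,\eta)=\prod_{\eta_\alpha>0}t_\alpha^{-1/2}d_\alpha(x_\alpha+1)\prod_{\eta_\alpha\leq0}d_\alpha(x_\alpha)
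\]
is holomorphic at $x=y-s\eta$ for $y\in iE$ and $0\leq s\leq\frac12$. At $s=\frac12$ it equals $\Delta_\eta(y)\overline{C_{R^\eta}(y,\eta)}$, with the real weight
\[
\Delta_\eta(y):=\prod_{\alpha\in R^\eta}d_\alpha(y_\alpha)\prod_{\alpha\in R\setminus R^\eta}t_\alpha^{-1/4}d_\alpha(y_\alpha+\tfrac12).
\]
Shifting the contour, we find for $f,g\in\mathbb{C}[\Lambda]^W$ that
\[
(L_\omega f,g)=\sum_{\eta\in W\omega}\int\Delta_\eta(y)f_\eta(y)\,\overline{C_{R^\eta}(y,\eta)g(y+\tfrac12\eta)}\,dy .
\]
The sets $W(R^\eta)\eta$ partition $W\omega$, and $R^\eta$, $\Delta_\eta$ and $f_\eta$ depend only on the part containing $\eta$. The right-hand side is thus the sum of $\int\Delta_\eta f_\eta\overline{g_\eta}$ over the parts, which is Hermitian in $f$ and $g$.

\emph{Triangularity.} The coefficient $V_{\nu;\xi}(x)$ expands as a power series in the $e^{-\hat\alpha}$, $\alpha\in R^+$, with constant term $\tau_{R_\xi}^{\nu}$. Moreover $\tau^\nu T_\nu e^\kappa=e^\nu(\kappa+\rho_{t;R^\vee})e^\kappa$. Summing over the chains with Eq.~\eqref{link}, we see that $D_\omega m_\kappa$ is $E_\omega(\kappa+\rho_{t;R^\vee})m_\kappa$ plus a linear combination of the $m_{\kappa'}$ with $\kappa'\in\Lambda^+$ below $\kappa$ in the dominance order of $S^\vee$.

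The difference of the two sides of Eq.~\eqref{Deq} therefore lies in the span of these $m_{\kappa'}$. It is also orthogonal to this span, since $D_\omega$ is symmetric and preserves the span. So it is zero.

Finally, evaluate Eq.~\eqref{Deq} at $x=\lambda+\rho_{t;S}$. For $\beta$ simple we have $q_\beta^{x_\beta}=q_\beta^{\lambda_\beta}t_\beta$, so the terms with $\lambda+\nu_1\notin P^+$ vanish as in Remark \ref{zeros:rem}. By Eq.~\eqref{duality}, the result is Eq.~\eqref{PFq} evaluated at $\kappa+\rho_{t;R^\vee}$. An element of $\mathbb{C}[P]$ is determined by its values at these points, $\kappa\in\Lambda^+$, because the $e^\nu$ restrict to distinct characters of the semigroup $\Lambda^+$.
\end{proof}

\begin{remark}
With the present choice of $c_\alpha$, the expansion $L_\omega=\sum U_{\nu,\eta}V_{\nu;0}T_\nu$ from Section \ref{sec4} is the formula that defines the operator of \cite[Sec.~3]{die-ems:operator} for the pair $(S^\vee,R^\vee)$.
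\end{remark}

\appendix

\section{Two lemmas on small weights}\label{app}
The inequality below is the familiar fact that the alcoves around the origin lie in the Voronoi cell of the root lattice (cf.\ \cite[Ch.~21]{con-slo:sphere}). Its case of equality describes the relation $\preceq$.

\begin{lemma}\label{voronoi:lem}
Let $\eta$ be small and $\nu\in\eta+Q$. Then $\langle\nu,\eta\rangle\leq\langle\nu,\nu\rangle$, and the following are equivalent:
\begin{itemize}
\item[(a)] $\nu\preceq\eta$;
\item[(b)] $\langle\nu,\eta\rangle=\langle\nu,\nu\rangle$;
\item[(c)] $\eta-\nu$ is a sum of pairwise orthogonal roots $\alpha_1,\ldots,\alpha_p$ $(p\geq0)$ with $\eta_{\alpha_i}=2$.
\end{itemize}
\end{lemma}

\begin{proof}
For any expression $\eta-\nu=\alpha_1+\cdots+\alpha_p$ as a sum of roots,
\[
\langle\nu,\nu\rangle-\langle\nu,\eta\rangle
=\sum_{i\neq j}\langle\alpha_i,\alpha_j\rangle+\frac12\sum_i\langle\alpha_i,\alpha_i\rangle(2-\eta_{\alpha_i}).
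\]
So (c) implies (b). If $p$ is minimal, then $\langle\alpha_i,\alpha_j\rangle\geq0$, since otherwise $\alpha_i+\alpha_j$ would be a root or zero. All terms on the right are then nonnegative. This proves the inequality and shows that (b) implies (c).

Conditions (a) and (b) are $W$-invariant. Given (a), we may thus take $\nu$ dominant and $\nu\leq\eta$. Then $\langle\nu,\eta-\nu\rangle\geq0$, and (b) follows. Given (b), we may take $\nu+\eta$ dominant. The inequality for $r_\alpha\nu$ reads $\langle r_\alpha\nu,\eta\rangle\leq\langle\nu,\eta\rangle$, that is, $\nu_\alpha\eta_\alpha\geq0$ for all $\alpha\in R$. Hence $\nu$ and $\eta$ are both dominant. The roots in (c) are then positive, which gives (a).
\end{proof}

\begin{lemma}\label{interval:lem}
Let $\eta$ be small, and let $\xi,\nu\in P$.
\begin{itemize}
\item[(i)] $\nu\preceq\eta$ if and only if $2\nu-\eta\in W(R^\eta)\eta$. In that case $\nu$ is small.
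\item[(ii)] $\xi\preceq\nu\preceq\eta$ if and only if $\xi\preceq\eta$ and $2\nu-\eta\in W(R_\xi\cap R^\eta)\eta$.
\item[(iii)] If $\xi\preceq\nu\preceq\eta$, then $R_\nu\subset R_\xi\cup R_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The letters (b) and (c) refer to Lemma \ref{voronoi:lem}.

(i) If $\nu\preceq\eta$, then (c) gives $2\nu-\eta=r_{\alpha_1}\cdots r_{\alpha_p}\eta$ with $\alpha_i\in R^\eta$. Conversely, if $2\nu-\eta\in W(R^\eta)\eta\subset\eta+2Q$, then $\nu\in\eta+Q$, and the equality $\|2\nu-\eta\|=\|\eta\|$ is (b). Being the average of two small weights, $\nu$ is small.

(ii) Let $\xi\preceq\nu\preceq\eta$, and write $\eta-\nu=\sum\alpha_i$ as in (c). Then $\nu+\alpha_i\preceq\eta$ by (c), so $\nu+\alpha_i$ is small. Since $\nu_{\alpha_i}=0$, the weight $\nu-\alpha_i=r_{\alpha_i}(\nu+\alpha_i)$ is small as well. Lemma \ref{voronoi:lem} gives
\[
\langle\xi,\nu\pm\alpha_i\rangle\leq\langle\xi,\xi\rangle=\langle\xi,\nu\rangle,
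\]
so $\alpha_i\in R_\xi$. Hence $2\nu-\eta\in W(R_\xi\cap R^\eta)\eta$. Also $\langle\xi,\eta\rangle=\langle\xi,\nu\rangle=\langle\xi,\xi\rangle$, so $\xi\preceq\eta$. Conversely, these two conditions give $\nu\preceq\eta$ by (i), and $\langle\xi,2\nu-\eta\rangle=\langle\xi,\eta\rangle=\langle\xi,\xi\rangle$. Thus $\xi\preceq\nu$ by (b).

(iii) For $\alpha\in R_\nu$ we also have $\nu\preceq r_\alpha\eta$. By (ii) and (b), both $\langle\xi,\eta\rangle$ and $\langle\xi,r_\alpha\eta\rangle$ equal $\langle\xi,\xi\rangle$. Therefore $\xi_\alpha\eta_\alpha=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bou:groupes} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{che:evaluation} I. Cherednik, Macdonald's evaluation conjectures and difference Fourier transform, Invent. Math. \textbf{122} (1995), 119--145.

\bibitem{con-slo:sphere} J.H. Conway and N.J.A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

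\bibitem{die-ems:pieri} J.F. van Diejen and E. Emsiz, Pieri formulas for Macdonald's spherical functions and polynomials, Math. Z. \textbf{269} (2011); arXiv:1009.4482.

\bibitem{die-ems:operator} J.F. van Diejen and E. Emsiz, A generalized Macdonald operator, Int. Math. Res. Not. (2011); arXiv:1009.4486.

\bibitem{die-ems:unitary} J.F. van Diejen and E. Emsiz, Unitary representations of affine Hecke algebras related to Macdonald spherical functions, J. Algebra \textbf{354} (2012); arXiv:1209.3291.

\bibitem{die-ems-zur:affine} J.F. van Diejen, E. Emsiz and I.N. Zurri\'an, Affine Pieri rule for periodic Macdonald spherical functions and fusion rings, Adv. Math. \textbf{392} (2021); arXiv:2305.01931.

\bibitem{gau-lit:one-skeleton} S. Gaussent and P. Littelmann, One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall-Littlewood polynomials, Int. Math. Res. Not. (2012); arXiv:1004.0066.

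\bibitem{mac:spherical} I.G. Macdonald, \emph{Spherical Functions on a Group of $p$-adic Type}, Publ. Ramanujan Inst., No. 2, Madras, 1971.

\bibitem{mac:poincare} I.G. Macdonald, The Poincar\'e series of a Coxeter group, Math. Ann. \textbf{199} (1972), 161--174.

\bibitem{mac:symmetric} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

\bibitem{mac:orthogonal} I.G. Macdonald, Orthogonal polynomials associated with root systems, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art. B45a.

\bibitem{mac:affine} I.G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

\bibitem{mor:note} A.O. Morris, A note on the multiplication of Hall functions, J. London Math. Soc. \textbf{39} (1964), 481--488.

\bibitem{rai:bc} E.M. Rains, $BC_n$-symmetric polynomials, Transform. Groups \textbf{10} (2005), 63--132.

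\end{thebibliography}

\end{document}
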